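\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bdr}{B_{\mathrm{dR}}}
\newcommand{\bht}{B_{\mathrm{HT}}}
\newcommand{\ddif}{D_{\mathrm{dif}}^+}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spm}{\operatorname{Spm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmn}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Interpolating de Rham Periods with a Single Matrix}
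\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shah's theorem on the interpolation of Hodge-Tate and de Rham periods in families of $p$-adic Galois representations. The periods in a bounded range of weights are computed, compatibly with all base changes, by one block triangular matrix, and the theorem follows from two facts about its minors. The matrix is obtained formally from the Sen operator, without $(\varphi,\Gamma)$-modules or any decompletion of $\bdr^+$. The proof applies over any Banach algebra and under a weaker density hypothesis. It also yields Shah's stratification theorem and his vanishing theorem for higher cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Many $p$-adic Galois representations are known only as limits of representations that come from geometry. To show that such a limit is de Rham, one places it in a family and tries to carry periods from a dense set of points to every point. Shah \cite{shah} proved that this can be done when some of the Hodge-Tate-Sen weights stay fixed while the others move. Applications by Varma and by Ding are described in \cite[\S1.1]{shah}.

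Our purpose is to reduce this theorem to linear algebra. After a finite extension of scalars, the bounded de Rham periods of the family and of all its specializations are the kernels of one square matrix. The fixed weights control its minors of one size, and the dense set of points forces its minors of the next size to vanish.

\subsection{Related work}

Sen \cite{sen,sen2} constructed the operator that governs $\Cp$-periods in a family. Kisin \cite[\S2]{kisin} interpolated a de Rham period attached to one fixed weight, and Berger and Colmez \cite{bc} treated families in which every weight is fixed. Shah's theorem covers both situations and all those in between.

Shah proves the Hodge-Tate case first and then climbs the $t$-adic filtration, using density again at each step to kill a connecting map. Points where a moving weight meets a fixed one need a separate argument \cite[\S2.5]{shah}. That argument rests on the completeness of certain tensor products and on the module $\ddif$, a decompletion of $\bdr^+\ct M$ obtained from overconvergent $(\varphi,\Gamma)$-modules in families \cite{bc,kl}.

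The work closest to ours in spirit is that of Bellovin \cite{bell}. She independently obtained base change and stratification theorems, also over non-reduced bases, by combining $\ddif$ with Pottharst's theory of cohomology and base change \cite{pottharst}. Related results for families of $(\varphi,\Gamma)$-modules appear in \cite[\S\S3--4]{liu} and \cite[Appendix A]{wu}. Thus the idea of computing periods by a finite complex is not new. Indeed, Fontaine's connection on $\ddif/t^k$ \cite{fontaine} has a matrix of the same shape as ours; see \cite[\S\S1.2--1.3]{gw} for a recent account. We observe that such a matrix exists for formal reasons, so that $\ddif$ can be dispensed with, and that its characteristic polynomial replaces the induction in Shah's proof.

\subsection{Statement and discussion of main results}

Let $K$ be a finite extension of $\Qp$. Banach algebras are commutative, and maps between them and group cohomology are continuous. For a $K$-Banach space $M$ with a continuous linear action of $G_K$ and integers $a\le b$, put
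\[H^r_{a,b}(M)=H^r\bigl(G_K,(t^a\bdr^+/t^b\bdr^+)\ct_K M\bigr).\]
We define $H^r_{a,\infty}(M)$ and $H^r_{-\infty,\infty}(M)$ in the same way using $t^a\bdr^+$ and $\bdr$. If $M$ is an $A$-module and $A'$ is an $A$-algebra, we write $M_{A'}=M\otimes_AA'$. The Sen polynomial, recalled in Theorem \ref{thm:sen}, is normalized so that $\Qp(1)$ has Sen polynomial $T-1$.

\begin{thmn}\label{main1}
Let $A$ be a $K$-Banach algebra and let $M$ be a finite free $A$-module with a continuous $A$-linear action of $G_K$. Let $k\ge1$, and suppose that the Sen polynomial of $M$ has the form
\[P(T)=Q(T)\prod_{\nu=1}^n(T+w_\nu),\qquad w_1,\dots,w_n\in\{0,\dots,k-1\}.\]
Put $q=\prod_{j=0}^{k-1}Q(-j)$. Suppose that there are Banach $A$-algebras $A_i$, each of finite dimension over $K$, such that
\begin{enumerate}[{\normalfont (i)}]
\item $\dim_KH^0_{0,k}(M_{A_i})=n\dim_KA_i$ for every $i$,
\item $q$ is a unit in every $A_i$, and
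\item the map $A\to\prod_iA_i$ is injective.
\end{enumerate}
Then the following hold for $r\in\{0,1\}$ and every Banach $A$-algebra $A'$.
\begin{enumerate}[{\normalfont (a)}]
\item The $A[1/q]$-module $H^r_{0,k}(M)[1/q]$ is finite projective of rank $n$.
\item The kernel and cokernel of $H^r_{0,k}(M)\otimes_AA'\to H^r_{0,k}(M_{A'})$ are killed by $q$. They vanish if $r=1$.
\item If $Q(-j)$ is a unit in $A'$ for all $j\ge0$, then $H^r_{0,\infty}(M_{A'})$ is finite projective of rank $n$ over $A'$. If it is a unit for all $j\in\Z$, the same is true of $H^r_{-\infty,\infty}(M_{A'})$.
\item If $A'$ has finite dimension over $K$, then
\[\dim_KH^r_{-\infty,\infty}(M_{A'})\ge\dim_KH^r_{0,\infty}(M_{A'})\ge\dim_KH^r_{0,k}(M_{A'}),\]
and each of these numbers is finite and independent of $r$. If moreover $A'$ is reduced or $q$ is a unit in $A'$, they are at least $n\dim_KA'$.
\end{enumerate}
\end{thmn}

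Shah's Main Theorem 1 concerns a module $\mathfrak{M}$ over a $\Qp$-affinoid algebra $\mathfrak{R}$, with tensor products over $\Qp$. To recover it, take $A=K\otimes_{\Qp}\mathfrak{R}$ and $M=K\otimes_{\Qp}\mathfrak{M}$, and extend the specializations in the same way. Then $B\ct_KM=B\ct_{\Qp}\mathfrak{M}$, dimensions over $\Qp$ of specializations become dimensions over $K$, and fields become reduced algebras. (See Remark \ref{rem:unit} on the hypothesis in (c).) The versions in \cite[\S2]{shah} for one embedding $\sigma$ of $K$ follow by regarding the base as a $K$-algebra through $\sigma$.

The statement above is somewhat stronger than Shah's. The algebras need not be Noetherian, condition (iii) places no uniform bound on the order of nilpotence in the $A_i$, and (b) has $q$ in place of an unspecified power of $q$.

Now let $\mathfrak{X}$ be a rigid space over $K$, and let $\mathscr{M}$ be a vector bundle of rank $d$ on $\mathfrak{X}$ with a linear action of $G_K$ that is continuous on affinoids. For $x\in\mathfrak{X}$, let $\Omega_x(j)$ be the multiplicity of $-j$ as a root of the Sen polynomial of the fiber $\mathscr{M}(x)$, and let $\Delta_x(a,b)=\dim_{\kappa(x)}H^0_{a,b}(\mathscr{M}(x))$. The pair $\D_x=(\Omega_x,\Delta_x)$ is a \emph{de Rham datum} in the sense of Shah. Its truncation $\D_x^{[i,j]}$ retains the information in the weights $i,\dots,j$; the definitions are recalled in Section \ref{subsec:data}. The next theorem is Main Theorem 2 of \cite{shah}, in the setting of \cite[\S3.4]{shah}, where a choice of $\sigma$ makes the base a space over $K$.

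\begin{thmn}\label{main2}
For every de Rham datum $\D$, the set $\{x:\D_x\ge\D\}$ is a closed analytic subset of $\mathfrak{X}$. For fixed $i\le j$, the sets $\mathfrak{L}_\D=\{x:\D_x^{[i,j]}=\D\}$ form a finite partition of $\mathfrak{X}$ into locally closed subspaces, which we give their reduced structure. Let $\D=(\Omega,\Delta)$, let $i\le a<b\le j+1$, and let $r,r'\in\{0,1\}$.
\begin{enumerate}[{\normalfont (a)}]
\item There is a vector bundle of rank $\Delta(a,b)$ on $\mathfrak{L}_\D$ whose sections over each affinoid open $\mathfrak{U}$ are $H^r_{a,b}(\mathscr{M}|_{\mathfrak{L}_\D}(\mathfrak{U}))$. Its formation commutes with pullback along every morphism $\mathfrak{Y}\to\mathfrak{L}_\D$ of reduced rigid spaces.
\item Let $M'$ be the pullback of $\mathscr{M}$ along a map $\spm A'\to\mathfrak{L}_\D$, where $A'$ is local and of finite dimension over $K$. Then $H^r_{a,b}(M')$ is free of rank $\Delta(a,b)$ over $A'$, the module $H^r(G_K,\bigoplus_{c=a}^{b-1}\Cp(c)\otimes_KM')$ is free of rank $\sum_{c=a}^{b-1}\Delta(c,c+1)$, and
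\[\dim_KH^r_{-\infty,\infty}(M')\ge\dim_KH^{r'}_{i,\infty}(M')\ge(\max\Delta)\dim_KA'.\]
\end{enumerate}
\end{thmn}

Shah's third main theorem holds for arbitrary Banach representations. Its version over $\Qp$ again follows by extending scalars to $K$.

\begin{thmn}\label{main3}
Let $M$ be a $K$-Banach space with a continuous linear action of $G_K$, and let $B$ be one of $\bht$, $t^a\bdr^+/t^b\bdr^+$, $t^a\bdr^+$, and $\bdr$. Then $H^r(G_K,B\ct_KM)=0$ for $r\ge2$.
\end{thmn}

\subsection{Method of proof}

Let $\phi$ be the Sen operator of $M$. The cohomology of $\Cp(j)\ct M$ is computed by $\phi+j$. By the argument of the horseshoe lemma, that of $(\bdr^+/t^k)\ct M$ is computed by a block triangular matrix $\Phi$, of size $N$ say, with diagonal blocks $\phi+j$ for $0\le j<k$. Compatibility with base change can be checked on graded pieces, where it is known. Nothing about the other blocks is ever needed.

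The coefficient of $T^n$ in $\det(T-\Phi)$ is a nonzero integer multiple of $q$, so $q$ is a linear combination of minors of size $N-n$. Conditions (i) and (ii) then show that the minors of size $N-n+1$ vanish in each $A_i$, and so they vanish identically. This is the only use of density. Hence $\Phi$ has corank at least $n$ everywhere, and exactly $n$ where $q$ is invertible.

From $p$-adic Hodge theory we use only the basic theorems of Tate and Sen stated in Section \ref{subsec:tatesen}. They underlie all of the works cited above, and are already needed to define the Sen polynomial.

\section{Interpolating periods and 1-cocycles over a Banach algebra}

We begin with a lemma on minors and the facts we need about Galois cohomology. We then construct the matrix $\Phi$ and prove Main Theorem \ref{main1}.

\subsection{Commutative algebra}

For a matrix $\Phi$ over a ring $R$, let $I_s(\Phi)$ be the ideal generated by its $s\times s$ minors, with $I_0(\Phi)=R$. The following lemma is a form of the classical criterion for projectivity by Fitting ideals. For the identity $\Phi\Psi\Phi=q\Phi$ in its proof, compare \cite[\S II.5]{lq}.

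\begin{lem}\label{lem:minors}
Let $\Phi$ be an $N\times N$ matrix over $R$, let $0\le n\le N$, and let $q\in I_{N-n}(\Phi)$.
\begin{enumerate}[{\normalfont (a)}]
\item If $R$ is a finite dimensional $K$-algebra, $q$ is a unit, and $\dim_K\ker\Phi=n\dim_KR$, then $I_{N-n+1}(\Phi)=0$.
\item If $I_{N-n+1}(\Phi)=0$, then $(\ker\Phi)[1/q]$ and $(\coker\Phi)[1/q]$ are finite projective of rank $n$ over $R[1/q]$. Moreover, for every $R$-algebra $R'$, the kernel and cokernel of the natural map $\alpha:(\ker\Phi)\otimes_RR'\to\ker(\Phi_{R'})$ are killed by $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=N-n$. If $R$ is local and $q$ is a unit, then some $s\times s$ minor is a unit. Row and column operations bring $\Phi$ to the form
\begin{equation}\label{eqn:normal}
\begin{pmatrix}1_s&0\\0&\Theta\end{pmatrix},
\end{equation}
where $\Theta$ is an $n\times n$ matrix whose entries generate $I_{s+1}(\Phi)$.

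In (a), the ring $R$ is a product of local rings. Over each factor $R_0$, the kernel of $\Phi$ is isomorphic to $\ker\Theta\subseteq R_0^n$. The hypothesis on dimensions forces $\Theta=0$ on every factor.

For (b), let $\delta=\det\Phi_{I,J}$ be the minor on a set $I$ of $s$ rows and a set $J$ of $s$ columns. Let $\Psi_\delta$ be the $N\times N$ matrix with the adjugate of $\Phi_{I,J}$ in rows $J$ and columns $I$, and zeros elsewhere. Expanding along the last row and column gives
\[\det\begin{pmatrix}\Phi_{I,J}&\Phi_{I,v}\\ \Phi_{u,J}&\Phi_{u,v}\end{pmatrix}=(\delta\Phi-\Phi\Psi_\delta\Phi)_{u,v}\]
for all $u,v$, and the left side lies in $I_{s+1}(\Phi)=0$. Taking a linear combination of the $\Psi_\delta$, we obtain $\Psi$ with
\[\Phi\Psi\Phi=q\Phi.\]
Over $R[1/q]$, the matrix $\Psi\Phi/q$ is an idempotent with kernel $\ker\Phi$, and $\Phi\Psi/q$ is an idempotent with image $\im\Phi$. So the kernel and cokernel are finite projective, and they have rank $n$ by (\ref{eqn:normal}). Finally, $q-\Psi\Phi$ maps $R^N$ into $\ker\Phi$. Tensoring with $R'$ and restricting gives a map $\ker(\Phi_{R'})\to(\ker\Phi)\otimes_RR'$, whose composite with $\alpha$ in either order is multiplication by $q$.
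\end{proof}

\subsection{Some results of Tate and Sen}\label{subsec:tatesen}

Let $\chi$ be the cyclotomic character and put $\lambda=\log\chi$. For a finite extension $F$ of $\Qp$, write $F_m=F(\mu_{p^m})$, $F_\infty=\bigcup_mF_m$, and $H_F=\gal(\overline{F}/F_\infty)$.

\begin{thm}[{Tate \cite[\S3]{tate}; see also \cite[Proposition 4.1.1]{bc}}]\label{thm:tate}
We have $\Cp^{H_F}=\widehat{F}_\infty$, and the following hold.
\begin{enumerate}[{\normalfont (a)}]
\item Every finite extension of $F_\infty$ contains an integral element whose trace to $F_\infty$ is $p$.
\item There is a constant $c$ such that, for all large $m$, we have $\widehat{F}_\infty=F_m\oplus X_m$, where $X_m$ is a closed Galois-stable $F_m$-subspace on which $\gamma-1$ has an inverse of norm at most $c$. Here $\gamma$ is a topological generator of $\gal(F_\infty/F_m)$.
\end{enumerate}
\end{thm}

\begin{thm}[{Sen \cite{sen,sen2}; see also \cite[\S2]{kisin} and \cite[Proposition 4.1.2]{bc}}]\label{thm:sen}
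Let $M$ be a free module of rank $d$ over a $K$-Banach algebra $A$, with a continuous $A$-linear action of $G_K$. There are a finite Galois extension $F/K$, a matrix $\phi\in\mathrm{M}_d(F\otimes_KA)$, and a basis $\mathbf{e}$ of $\Cp\ct_KM$ over $\Cp\ct_KA$ in which each $g\in G_F$ has matrix $\exp(\lambda(g)\phi)$. The \emph{Sen polynomial} $P(T)=\det(T-\phi)$ lies in $A[T]$ and is independent of the choices.
\end{thm}

The images of $\mathbf{e}$ and $\phi$ serve for $M_{A'}$, for any Banach $A$-algebra $A'$. In particular $P$ commutes with base change.

We will pass between $K$ and a finite Galois extension $L$ as follows. Let $W$ be a topological $L$-vector space with a continuous semilinear action of $G_K$. Restriction and corestriction identify $H^r(G_K,W)$ with the invariants of the semilinear action of $\gal(L/K)$ on $H^r(G_L,W)$. Galois descent for vector spaces then gives a natural isomorphism
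\begin{equation}\label{eqn:descent}
L\otimes_KH^r(G_K,W)\cong H^r(G_L,W).
\end{equation}
This applies to our coefficient modules because $\overline{K}\subseteq\bdr^+$.

The vanishing statements in the next lemma go back to \cite[Proposition 2]{sen} and \cite[\S4]{shah}. We prove them by applying Tate's trace argument modulo $p^3$, where the cohomology of discrete modules is available.

\begin{lem}\label{lem:vanish}
Let $W$ be a $\Cp$-Banach space with a continuous semilinear action of $G_K$. Then $H^r(H_K,W)=0$ for $r\ge1$ and $H^r(G_K,W)=0$ for $r\ge2$.
\end{lem}

\begin{proof}
Let $W^\circ$ be the unit ball of the equivalent invariant norm $\sup_g\|gw\|$, and let $V$ be the discrete module $W^\circ/p^3W^\circ$. If $H'$ is an open normal subgroup of $H_K$, Theorem \ref{thm:tate}(a) provides an integral element $y\in\overline{K}^{H'}$ with $\sum_{h\in H_K/H'}h\circ y\circ h^{-1}=p$ on $V^{H'}$. An endomorphism of this form factors through an induced module, so it kills $H^r(H_K/H',V^{H'})$ for $r\ge1$. Passing to the limit over $H'$, we see that $p$ kills $H^r(H_K,V)$ for $r\ge1$. For the statement about $G_K$, we may assume by (\ref{eqn:descent}) that $G_K/H_K\cong\Z_p$. This group has cohomological dimension one, so the Hochschild-Serre spectral sequence shows that $p^2$ kills $H^r(G_K,V)$ for $r\ge2$.

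In either case, let $z_0$ be a continuous $r$-cocycle, scaled to have values in $W^\circ$. We can write $p^2z_0=du_0+p^3z_1$, where $u_0$ is a continuous cochain and $z_1$ is a continuous cocycle, both with values in $W^\circ$. Repeating this with $z_1$, and so on, gives $z_0=d\bigl(\sum_{\nu\ge0}p^{\nu-2}u_\nu\bigr)$.
\end{proof}

\subsection{The $t$-adic filtration}

In this subsection $M$ is any $K$-Banach space with a continuous linear action of $G_K$. We give $\bdr^+$ its usual Fr\'echet topology. Every $K$-Banach space is isomorphic to a space $c_0(I,K)$ of null families \cite[\S10]{schneider}, so $\bdr^+\to\Cp$ has a continuous $K$-linear section. It yields filtered topological isomorphisms, not Galois-equivariant,
\[(t^a\bdr^+/t^b\bdr^+)\ct_KM\cong\prod_{a\le j<b}\Cp(j)\ct_KM\qquad(b\le\infty),\]
where $t^\infty\bdr^+=0$. The filtration therefore gives short exact sequences of complexes of continuous cochains, and for $a\le b\le c\le\infty$ long exact sequences
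\begin{equation}\label{eqn:les}
\cdots\to H^r_{b,c}(M)\to H^r_{a,c}(M)\to H^r_{a,b}(M)\to H^{r+1}_{b,c}(M)\to\cdots.
\end{equation}

As in \cite{shah}, we give $\bdr$ and $\bht$ their locally convex inductive limit topologies and use the inductive tensor product, which commutes with such limits \cite[\S1.1]{emerton}. Thus $\bdr\ct_KM$ is the strict inductive limit of the Fr\'echet spaces $t^a\bdr^+\ct_KM$, and $\bht\ct_KM=\bigoplus_j\Cp(j)\ct_KM$. A compact subset of such a limit lies in one of its steps \cite[Proposition 5.6]{schneider}, so
\begin{equation}\label{eqn:colim}
H^r_{-\infty,\infty}(M)=\varinjlim_{a\to-\infty}H^r_{a,\infty}(M),\qquad H^r(G_K,\bht\ct_KM)=\bigoplus_jH^r_{j,j+1}(M).
\end{equation}

\begin{lem}\label{lem:devissage}
Fix $r\ge0$, $a\in\Z$, and $a\le b\le\infty$. If $H^r_{j,j+1}(M)=0$ for $a\le j<b$, then $H^r_{a,b}(M)=0$.
\end{lem}

\begin{proof}
An $r$-cocycle with values in the $j$th step of the filtration can be moved into the next step by subtracting the coboundary of a cochain with values in the $j$th step. Do this for $j=a,a+1,\dots$. The sum of the resulting cochains is finite modulo each power of $t$, so it is continuous, and its coboundary is the original cocycle.
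\end{proof}

\subsection{$\Cp$-periods}

For the rest of this section, let $A$, $M$, $F$, $\mathbf{e}$, and $\phi$ be as in Theorem \ref{thm:sen}. Fix a Banach algebra norm on $\mathrm{M}_d(F\otimes_KA)$, and choose $m\ge2$ so large that Theorem \ref{thm:tate}(b) applies and
\[\epsilon:=|p|^m\max(1,\|\phi\|)<\min(|p|,1/c).\]
Put $L=F_m$ and $R=L\otimes_KA$. For a Banach $A$-algebra $A'$, put $R'=L\otimes_KA'$, and let $\CC_{a,b}(A')$ be the complex of continuous cochains of $G_L$ with values in $(t^a\bdr^+/t^b\bdr^+)\ct_KM_{A'}$. It is a complex of $R'$-modules.

For an $N\times N$ matrix $\Phi$ over $R$, let $[\Phi]$ be the complex $\Phi:R^N\to R^N$ in degrees $0$ and $1$. An $R$-linear chain map $f:[\Phi]\to\CC_{a,b}(A)$, composed with $\CC_{a,b}(A)\to\CC_{a,b}(A')$, extends to an $R'$-linear chain map $f_{A'}:[\Phi]\otimes_RR'\to\CC_{a,b}(A')$.

\begin{defin}
The matrix $\Phi$ is a \emph{model} for $\CC_{a,b}$ if there is a chain map $f$ as above such that $f_{A'}$ is a quasi-isomorphism for every Banach $A$-algebra $A'$.
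\end{defin}

The following is a version for complexes of \cite[Proposition 2.3]{kisin}. The estimate in its proof is the one used there.

\begin{prop}\label{prop:graded}
For every $j\in\Z$, the matrix $\psi=\phi+j$ is a model for $\CC_{j,j+1}$.
\end{prop}

\begin{proof}
Let $\eta(x)$ be the power series $(\exp x-1)/x$. If $\|x\|\le\epsilon$, then $\|\eta(x)-1\|<1$, so $\eta(x)$ is invertible and $\|\exp x-1\|\le\epsilon$. This applies to $x=\lambda(g)\psi$ for all $g\in G_L$.

Use the basis $t^j\mathbf{e}$ to identify $W=\Cp(j)\ct_KM_{A'}$ with $(\Cp\ct_KA')^d$. Then $g\in G_L$ acts by $v\mapsto\exp(\lambda(g)\psi)\,g(v)$, where $g(v)$ denotes the action on coordinates. For $v\in R'^d$, set
\[f^0(v)=v,\qquad f^1(v)(g)=\lambda(g)\,\eta(\lambda(g)\psi)\,v.\]
The functional equation of $\exp$ shows that $f^1(v)$ is a cocycle, and clearly $df^0=f^1\psi$. These formulas are compatible with $A\to A'$. Since $H^r(G_L,W)=0$ for $r\ge2$ by Lemma \ref{lem:vanish}, it remains to show that $f$ is bijective on $H^0$ and $H^1$.

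Writing $A'\cong c_0(I,K)$, we see that
\[W^{H_L}=(\widehat{F}_\infty\ct_KA')^d=R'^d\oplus(X_m\ct_KA')^d.\]
A topological generator $\gamma$ of $\Gamma=G_L/H_L$ acts on this space by $U\gamma$, where $U=\exp(\lambda(\gamma)\psi)$. On the first summand, $U\gamma-1$ is $\psi$ times the invertible matrix $\lambda(\gamma)\eta(\lambda(\gamma)\psi)$. On the second,
\[U\gamma-1=U(\gamma-1)\bigl(1+(\gamma-1)^{-1}(1-U^{-1})\bigr).\]
As $U$ commutes with $\gamma$, the $\nu$th power of $(\gamma-1)^{-1}(1-U^{-1})$ has norm $O((c\epsilon)^\nu)$, where only the implied constant depends on $A'$. Hence $U\gamma-1$ is bijective on the second summand.

It follows that $H^0(G_L,W)=\ker\psi_{R'}$. By Lemma \ref{lem:vanish} and inflation-restriction in degree one, $H^1(G_L,W)=H^1(\Gamma,W^{H_L})$. Consider the maps
\[\coker\psi_{R'}\xrightarrow{\ f^1\ }H^1(\Gamma,W^{H_L})\longrightarrow W^{H_L}/(U\gamma-1)W^{H_L},\]
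the second being evaluation at $\gamma$. The composite is bijective by the previous paragraph. The second map is injective, since a continuous cocycle is determined by its value at $\gamma$. So the first map is bijective.
\end{proof}

\subsection{Bounded de Rham periods}

We now assemble the models for the graded pieces, as in the horseshoe lemma.

\begin{prop}\label{prop:model}
For integers $a<b$, the complex $\CC_{a,b}$ has a block triangular model $\Phi$ whose diagonal blocks are the $\phi+j$ for $a\le j<b$.
\end{prop}

\begin{proof}
We induct on $b-a$, starting from Proposition \ref{prop:graded}. Abbreviate the exact sequence
\[0\to\CC_{b-1,b}(A)\to\CC_{a,b}(A)\to\CC_{a,b-1}(A)\to0\]
to $0\to\CC_1\to\CC\to\CC_2\to0$. Let $\Phi_1$ and $\Phi_2$ be models for the outer terms, of sizes $N_1$ and $N_2$, with chain maps $f_1$ and $f_2$.

Since $H^2(\CC_1)=0$, every 1-cocycle of $\CC_2$ lifts to a 1-cocycle of $\CC$. By lifting the images of basis vectors, we may thus lift $f_2^0$ and $f_2^1$ to $R$-linear maps $u^0:R^{N_2}\to\CC^0$ and $u^1:R^{N_2}\to Z^1(\CC)$. The map $du^0-u^1\Phi_2$ has values in $Z^1(\CC_1)=f_1^1(R^{N_1})+d\CC_1^0$. Therefore
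\[du^0-u^1\Phi_2=f_1^1\beta+dh\]
for some $R$-linear maps $\beta:R^{N_2}\to R^{N_1}$ and $h:R^{N_2}\to\CC_1^0$. Put
\[\Phi=\begin{pmatrix}\Phi_1&\beta\\0&\Phi_2\end{pmatrix},\qquad f^0=(f_1^0,\ u^0-h),\qquad f^1=(f_1^1,\ u^1).\]
Then $f:[\Phi]\to\CC$ is a chain map that restricts to $f_1$ and induces $f_2$. For any $A'$, we obtain a commutative diagram
\[\begin{array}{ccccccccc}
0&\to&[\Phi_1]\otimes_RR'&\to&[\Phi]\otimes_RR'&\to&[\Phi_2]\otimes_RR'&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\CC_{b-1,b}(A')&\to&\CC_{a,b}(A')&\to&\CC_{a,b-1}(A')&\to&0
\end{array}\]
with exact rows. The outer vertical maps are quasi-isomorphisms, so the middle one is too, by the five lemma.
\end{proof}

For this matrix we have
\begin{equation}\label{eqn:charpoly}
\det(T-\Phi)=\prod_{j=a}^{b-1}P(T-j),
\end{equation}
and (\ref{eqn:descent}) gives isomorphisms, natural in $A'$,
\begin{equation}\label{eqn:model}
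L\otimes_KH^0_{a,b}(M_{A'})\cong\ker\Phi_{R'},\qquad L\otimes_KH^1_{a,b}(M_{A'})\cong\coker\Phi_{R'}.
\end{equation}
Finite generation, finite projectivity, rank, and annihilation by an element can all be checked after the faithfully flat extension $L/K$. We use this without further comment.

\begin{coro}\label{coro:basechange}
For integers $a<b$, the module $H^1_{a,b}(M)$ is finitely generated and commutes with base change to every Banach $A$-algebra. If it is projective, then $H^0_{a,b}(M)$ is finite projective and also commutes with every such base change.
\end{coro}

\begin{proof}
Cokernels commute with base change. If $\coker\Phi$ is projective, then $\im\Phi$ and hence $\ker\Phi$ are direct summands of $R^N$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}(a) and (b)]
Let $\Phi$ be the model for $\CC_{0,k}$, of size $N=kd$. By (\ref{eqn:charpoly}),
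\[\det(T-\Phi)=\prod_{j=0}^{k-1}Q(T-j)\cdot\prod_{\nu=1}^n\prod_{j=0}^{k-1}(T+w_\nu-j).\]
For each $\nu$, exactly one of the factors $T+w_\nu-j$ equals $T$. So the coefficient of $T^n$ is $q$ times a nonzero integer. Up to sign, this coefficient is also the sum of the principal minors of size $N-n$. Hence
\begin{equation}\label{eqn:first}
q\in I_{N-n}(\Phi).
\end{equation}
Put $R_i=L\otimes_KA_i$. By (i) and (\ref{eqn:model}), we have $\dim_K\ker\Phi_{R_i}=n\dim_KR_i$. By (ii) and Lemma \ref{lem:minors}(a), the minors of size $N-n+1$ vanish in every $R_i$. Since $L/K$ is finite, (iii) implies that $R\to\prod_iR_i$ is injective. Hence
\begin{equation}\label{eqn:second}
I_{N-n+1}(\Phi)=0.
\end{equation}
Parts (a) and (b) now follow from Lemma \ref{lem:minors}(b), (\ref{eqn:model}), and Corollary \ref{coro:basechange}.
\end{proof}

\begin{remark}
If $n=1$, then (\ref{eqn:second}) says that $\det\Phi=0$, which is clear from (\ref{eqn:charpoly}). This is why no dense set of points is needed in Kisin's case.
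\end{remark}

\subsection{Unbounded periods and specializations}

The passage to $\bdr^+$ and $\bdr$ amounts to discarding graded pieces that have no cohomology.

\begin{prop}\label{prop:unbounded}
Let $A$ and $M$ be as in Theorem \ref{thm:sen}.
\begin{enumerate}[{\normalfont (a)}]
\item Let $a<b$ be integers. If $P(-j)$ is a unit for all $j\ge b$, then $H^r_{a,\infty}(M)\cong H^r_{a,b}(M)$ for all $r$. If $P(-j)$ is a unit for all $j<a$, then $H^r_{a,\infty}(M)\cong H^r_{-\infty,\infty}(M)$ for all $r$.
\item Suppose that $A$ has finite dimension over $K$. For each pair $(a,b)$, including $(a,\infty)$ and $(-\infty,\infty)$, the spaces $H^0_{a,b}(M)$ and $H^1_{a,b}(M)$ have the same finite dimension. This dimension does not decrease when the interval from $a$ to $b$ is enlarged.
\end{enumerate}
\end{prop}

\begin{proof}
If $P(-j)$ is a unit, then $\phi+j$ is invertible, so $H^r_{j,j+1}(M)=0$ for all $r$ by Proposition \ref{prop:graded} and (\ref{eqn:descent}). Part (a) follows from Lemma \ref{lem:devissage}, (\ref{eqn:les}), and (\ref{eqn:colim}).

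In (b), the monic polynomial $P$ has finitely many roots in each of the finitely many residue fields of $A$. So $P(-j)$ is a unit for almost all $j$, and (a) reduces us to finite intervals. The two dimensions agree by (\ref{eqn:model}), since $\Phi$ is square. For monotonicity, (\ref{eqn:les}) shows that $H^0_{a,b}(M)\to H^0_{a-1,b}(M)$ is injective, and that $H^1_{a,b+1}(M)\to H^1_{a,b}(M)$ is surjective because $H^2_{b,b+1}(M)=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}(c) and (d)]
The relations (\ref{eqn:first}) and (\ref{eqn:second}) persist over $R'$. Thus, by Lemma \ref{lem:minors}(b), the module $H^r_{0,k}(M_{A'})$ is finite projective of rank $n$ whenever $q$ is a unit in $A'$. For $j\notin[0,k-1]$, the element $P(-j)$ is a nonzero integer multiple of $Q(-j)$. Part (c) follows from Proposition \ref{prop:unbounded}(a) applied to $M_{A'}$.

The first assertion of (d) is Proposition \ref{prop:unbounded}(b). We have just proved the lower bound when $q$ is a unit. If $A'$ is reduced, then $R'$ is a product of fields, over each of which $\Phi$ has rank at most $N-n$ by (\ref{eqn:second}). So $\dim_K\ker\Phi_{R'}\ge n\dim_KR'$, and we conclude by (\ref{eqn:model}).
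\end{proof}

\begin{remark}\label{rem:unit}
The hypothesis of (c) is the one under which Shah proves this statement in \cite[\S2.6]{shah}. The summary in his introduction mentions only $j\notin[0,k-1]$, but the remaining values of $j$ cannot be omitted. For example, take $K=\Qp$ and $A=\Qp\langle s\rangle$, and let $M$ be the sum of the trivial character and $\exp(s\lambda)$. Then $P(T)=T(T-s)$, and (i)--(iii) hold with $n=k=1$ at the points $s=p^i$, $i\ge0$. At $s=0$ we have $Q(-j)\ne0$ for all $j\ne0$, yet the space of de Rham periods has dimension two.
\end{remark}

\section{Stratification by de Rham data}

Main Theorem \ref{main2} follows from Corollary \ref{coro:basechange} and the semicontinuity of fiber dimension.

\subsection{De Rham data}\label{subsec:data}

Following \cite[\S3.1]{shah}, a de Rham datum consists of a finitely supported function $\Omega:\Z\to\Z_{\ge0}$ and a function $\Delta:\Z^2\to\Z_{\ge0}$, with $\Delta(a,b)=0$ for $a\ge b$, such that
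\begin{gather*}
\min(\Omega(a),1)\le\Delta(a,a+1)\le\Omega(a),\\
\max(\Delta(a,b),\Delta(b,c))\le\Delta(a,c)\le\Delta(a,b)+\Delta(b,c)\qquad(a\le b\le c).
\end{gather*}
Data are ordered pointwise. Truncation to $[i,j]$ sets $\Omega$ to zero outside $[i,j]$ and replaces $\Delta(a,b)$ by $\Delta(\tau a,\tau b)$, where $\tau$ sends an integer to the nearest point of $[i,j+1]$. This preserves the axioms.

The pair $\D_x$, with $\Delta_x(a,b)=0$ for $a\ge b$, is a de Rham datum. Indeed, $\Delta_x(a,a+1)$ and $\Omega_x(a)$ are the geometric and algebraic multiplicities of the eigenvalue $-a$ of $\phi$ over any field factor of $L\otimes_K\kappa(x)$. This gives the first line of inequalities. The second follows from Proposition \ref{prop:unbounded}(b) and (\ref{eqn:les}).

\subsection{The strata and their sheaves of periods}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Let $\spm A\subseteq\mathfrak{X}$ be an affinoid open on which $\mathscr{M}$ is given by a free module $M$. The condition $\Omega_x(a)\ge m$ is the vanishing at $x$ of the lowest $m$ coefficients of $P(T-a)$. By Corollary \ref{coro:basechange} and Proposition \ref{prop:unbounded}(b), the number $\Delta_x(a,b)$ is the dimension of the fiber at $x$ of the finite module $H^1_{a,b}(M)$. So the condition $\Delta_x(a,b)\ge m$ is Zariski closed as well. On each such affinoid, $\{x:\D_x\ge\D\}$ is an intersection of Zariski closed sets; it is therefore a closed analytic subset of $\mathfrak{X}$. The datum $\D_x^{[i,j]}$ is determined by finitely many of these semicontinuous functions, each bounded by $d$. Its level sets are thus locally closed and finite in number.

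Now let $\mathfrak{Y}\to\mathfrak{L}_\D$ be a morphism with $\mathfrak{Y}$ reduced, for instance the identity. Let $\spm A$ be any affinoid open of $\mathfrak{Y}$, and let $M$ be the finite projective $A$-module given by the pullback of $\mathscr{M}$. Choose $M_0$ so that $M\oplus M_0$ is finite free, and let $G_K$ act trivially on $M_0$. Apply Corollary \ref{coro:basechange} to $M\oplus M_0$, and also to the extensions of residue fields induced by $\mathfrak{Y}\to\mathfrak{L}_\D$. We find that the fiber of $H^1_{a,b}(M\oplus M_0)$ at a point $y$ has dimension
\[\Delta(a,b)+\operatorname{rank}_y(M_0)\cdot\dim_KH^1_{a,b}(K).\]
This is locally constant in $y$. As $A$ is reduced, Noetherian, and Jacobson, $H^1_{a,b}(M\oplus M_0)$ is projective. By the corollary, $H^r_{a,b}(M\oplus M_0)$ is finite projective and commutes with base change to every Banach $A$-algebra, for $r\in\{0,1\}$. The same is then true of its direct summand $H^r_{a,b}(M)$, whose rank is $\Delta(a,b)$ by passage to fibers.

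Base change to affinoid subdomains shows that these modules define vector bundles on $\mathfrak{L}_\D$ and on $\mathfrak{Y}$. Base change from an affinoid of $\mathfrak{L}_\D$ to an affinoid of $\mathfrak{Y}$ above it identifies the second bundle with the pullback of the first. This proves (a).

In (b), the map from $\spm A'$ factors through an affinoid open of $\mathfrak{L}_\D$, so $H^r_{a,b}(M')$ is free of rank $\Delta(a,b)$. The Hodge-Tate statement is the direct sum of the cases $(c,c+1)$. The inequalities follow from the case $(i,j+1)$ and Proposition \ref{prop:unbounded}(b), since $\max\Delta=\Delta(i,j+1)$.
\end{proof}

\section{Higher cohomology}

The vanishing theorem needs nothing beyond the lemmas already used in the construction of $\Phi$ and the passage to unbounded periods.

\begin{proof}[Proof of Main Theorem \ref{main3}]
Let $r\ge2$. Lemma \ref{lem:vanish}, applied to $\Cp(j)\ct_KM$, gives $H^r_{j,j+1}(M)=0$ for every $j$. Lemma \ref{lem:devissage} gives the result for $t^a\bdr^+/t^b\bdr^+$ and $t^a\bdr^+$, and (\ref{eqn:colim}) gives it for $\bdr$ and $\bht$.
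\end{proof}

\end{document}
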